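\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Stein-fillings and one boundary component open books]{Stein-fillings and the twisting of one boundary component open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\ms{M_{T,\phi}}
\newcommand\so{\mathfrak{s}_0}
\newcommand\zz{\mathbb{Z}}
\newcommand\tp{\mathcal{T}^+}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Stein{\operatorname{Stein}}
\newcommand\Sinf{\operatorname{Stein}^{\infty}}
\newcommand\inn{\operatorname{in}}
\newcommand\out{\operatorname{out}}
\newcommand\pos{\rightsquigarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
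We prove that an open book with one boundary component supports a Stein-fillable contact structure whenever its fractional Dehn twist coefficient exceeds $2$ in genus one, or exceeds $1$ in higher genus. Both constants are optimal, and the fillings may be chosen with arbitrarily large Euler characteristic. Baldwin showed that, for genus one open books of $L$-spaces with one boundary component, Heegaard Floer homology determines the Euler characteristic of a Stein-filling. We find exactly where such control ends. For a tight open book of this kind on a rational homology sphere, the Euler characteristics of Stein-fillings are bounded if the reduced Floer homology has rank at most one. Otherwise, Stein-fillings always exist and are arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact oriented surface with boundary, and let $\Aut(S)$ be its mapping class group relative to $\partial S$. Each $\phi\in\Aut(S)$ defines an open book $(S,\phi)$, and with it a closed 3-manifold $M_{S,\phi}$ carrying a contact structure $\xi_{S,\phi}$. We call $\phi$ \emph{positive} if it is a product of right-handed Dehn twists around homologically non-trivial curves. In that case $\xi_{S,\phi}$ is Stein-fillable. When $\partial S$ is connected, we write $\delta$ for the boundary twist and $\tau(\phi)$ for the fractional Dehn twist coefficient, so that $\tau(\delta\phi)=\tau(\phi)+1$. We write $T$ for the genus one surface with one boundary component, and $x,y$ for the twists around two curves in $T$ which meet once.

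In \cite{bald}, Baldwin computes the Heegaard Floer homology of the rational homology spheres $\ms$ and applies it to Stein-fillings. If $\ms$ is an $L$-space and $W$ is a Stein-filling of $\xi_{T,\phi}$, he shows \cite[Theorem 7.1]{bald} that
\begin{equation}\label{eqn:bald}
\chi(W)=4d(\ms,\so)+1\geq 1,
\end{equation}
where $\so$ is the $\mathrm{Spin}^c$ structure of $\xi_{T,\phi}$. Lisca later proved that in the $L$-space case $\xi_{T,\phi}$ is Stein-fillable only if $\phi$ is positive \cite{lisca}. Lin found an analogue of (\ref{eqn:bald}) for indefinite fillings of manifolds whose reduced Floer homology has rank one \cite{lin}.

These results apply only when $\tau(\phi)<2$. For large twisting, Honda, Kazez, and Mati\'c prove in every genus that $\xi_{S,\phi}$ is \emph{weakly} fillable if $\partial S$ is connected, $\phi$ is pseudo-Anosov, and $\tau(\phi)\geq1$ \cite{hkm2}. No lower bound on $\tau$ forces positivity in genus one, since $\delta^kxy^{-m}$ has negative exponent sum for $m$ large. Our main theorem says that a lower bound on $\tau$ does force Stein-fillability, and gives the best bound in each genus.

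\begin{theorem}\label{thm:main}
Let $S$ have genus $g\geq1$ and one boundary component. Set $\tau_1=2$, and $\tau_g=1$ for $g\geq2$.
\begin{enumerate}
\item If $\tau(\phi)>\tau_g$, or if $\phi$ is pseudo-Anosov and $\tau(\phi)\geq\tau_g$, then $\xi_{S,\phi}$ is Stein-fillable. In fact, it has Stein-fillings with arbitrarily large Euler characteristic.
\item For every $g$, there is a $\phi$ with $\tau(\phi)=\tau_g$ for which $\xi_{S,\phi}$ is not Stein-fillable.
\end{enumerate}
\end{theorem}

In genus one we can list the exceptions at the threshold.

\begin{theorem}\label{thm:one}
Let $\phi\in\Aut(T)$.
\begin{enumerate}
\item If $\tau(\phi)\geq2$, then $\xi_{T,\phi}$ fails to be Stein-fillable exactly when $\phi$ is conjugate to $\delta^2y^{-m}$ with $m\geq20$.
\item $\xi_{T,\phi}$ has Stein-fillings with arbitrarily large Euler characteristic if and only if $\tau(\phi)\geq2$ and $\phi$ is not conjugate to $\delta^2y^{-m}$ with $m\geq0$.
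\end{enumerate}
\end{theorem}

Taking $\phi=(xy)^n$, we see that the canonical contact structure on the Brieskorn manifold $\Sigma(2,3,n)$ has arbitrarily large Stein-fillings if and only if $n\geq13$.

In terms of Floer homology, the $L$-space hypothesis in (\ref{eqn:bald}) can now be replaced by the following alternative. Its first part is mostly a consequence of Lin's theorem and Baldwin's computations; the second part is the new one.

\begin{theorem}\label{thm:hf}
Suppose that $b_1(\ms)=0$ and that $\xi_{T,\phi}$ is tight. Let $r$ be the rank of $HF_{\mathrm{red}}(\ms)$, and let $d=d(\ms,\so)$.
\begin{enumerate}
\item If $r=1$, then the Stein-fillings $W$ of $\xi_{T,\phi}$ have bounded Euler characteristic. When $\tau(\phi)=1$, every $W$ satisfies $\chi(W)=4d+11\geq2$. When $\tau(\phi)\neq1$, either $W$ is negative-definite or $\chi(W)=4d+13\geq3$.
\item If $r\geq2$, then $\xi_{T,\phi}$ is Stein-fillable, whatever the value of $d$, and its Stein-fillings have unbounded Euler characteristic.
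\end{enumerate}
\end{theorem}

For $m\geq26$, the class $\delta^2xy^{-m}$ has negative exponent sum, so it is not positive, although its contact structure is Stein-fillable. Whether such classes exist in $\Aut(T)$ was asked by Etnyre and Van Horn-Morris \cite[Question 6.2]{evhm}. Examples with other non-planar pages are given in \cite{wand,bev,bw1}. Brejevs and Wand have proposed examples with page $T$ in \cite{bw2}, but Theorem \ref{thm:hf}.(1) is incompatible with those; see Remark \ref{rmk:bw}.

We do not obtain a complete classification of Stein-fillable open books with page $T$. For $\tau(\phi)<1$ the answer is given by \cite{bald,lisca}, tight periodic monodromies are positive, and Theorem \ref{thm:one} covers $\tau(\phi)\geq2$. This leaves $\tau(\phi)=1$ and $\tau(\phi)=3/2$, where we have only obstructions.

The first contact manifolds with arbitrarily large Stein-fillings were found by Baykur and Van Horn-Morris \cite{bvhm}, using arbitrarily long positive factorizations; see also \cite{dkp,bmv}. Stenhede has recently shown that some contact manifolds with this property have support genus one, with no restriction on the number of binding components \cite{sten}. We borrow from \cite{bvhm,dkp,bmv} the idea of cancelling many positive twists against many negative ones by means of a fixed positive word which carries one curve to the other. This cannot be done inside $\Aut(T)$, where the exponent sum fixes the length of a positive factorization. Instead, we cut the page open, cancel the boundary twists against twists around a non-separating curve, and then assemble a different genus one page. The tool for this is Avdek's Liouville connect sum \cite{avdek}.

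\subsection*{Organization}
In Section \ref{section:sums}, we set up a calculus of open books with Legendrian curves on their pages. In Section \ref{section:one}, we use it to build Stein-fillings in genus one. In Section \ref{section:higher}, we pass to higher genus by an argument with arcs. In Section \ref{section:obs}, we establish the obstructions and finish the proofs of the three theorems.

\section{Marked open books and sums}\label{section:sums}

We compose mapping classes as functions, and we often use one letter for a curve and for the right-handed twist around it. Recall that a contact manifold obtained from a Stein-fillable one by attaching Weinstein handles is Stein-fillable \cite{ce}. A multicurve in $S$ is \emph{non-isolating} if every component of its complement meets $\partial S$.

\begin{definition}
A \emph{marked open book} $(S;w)$ consists of a connected surface $S$ with boundary and a word $w$. Each letter of $w$ is either an element of $\Aut(S)$ or a \emph{marker} $[c]$, where $c$ is an oriented, homologically non-trivial simple closed curve.
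\end{definition}

Stack the mapping cylinders of the letters of $w$ to form an open book, and regard each marker as a curve on its own page. Choose a Thurston--Winkelnkemper form $K\,dt+\lambda_t$ for which the Liouville form on each marked page vanishes along the marker. Such families $\lambda_t$ form a convex set. By Gray's theorem, we obtain a well-defined contact manifold with an oriented Legendrian link, which we denote by $M(S;w)$. It is unchanged by the following standard moves:
\begin{itemize}
\item cyclic permutation of $w$, relations in $\Aut(S)$, and $f\,[c]=[f(c)]\,f$;
\item $[p][q]=[q][p]$, when $p$ and $q$ are disjoint and $p\cup q$ is non-isolating, in which case both markers may be placed on one page;
\item positive stabilization, with the new twist inserted anywhere in $w$.
\end{itemize}

For contact manifolds with oriented Legendrian links, we write $Y\prec Y'$ if $Y'$ is obtained from $Y$ by attaching Weinstein 1- and 2-handles away from the link. Attaching a 1-handle to the page, and inserting a positive mapping class into $w$, are both examples.

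Suppose that a surface $R$ is embedded twice, disjointly, as a Liouville hypersurface in a possibly disconnected contact 3-manifold $Y$. The \emph{sum along $R$} is formed by removing standard neighborhoods $R\times(-\epsilon,\epsilon)$ of the two copies and gluing the resulting convex boundaries by the reflection in the second factor. We use two facts from \cite{avdek}.
\begin{itemize}
\item The sum is obtained from $Y$ by attaching Weinstein handles. Each $k$-handle of $R$ contributes, in turn, a $(k+1)$-handle attached along the two copies of its core.
\item The sum of two open books along a page is the open book whose monodromy is the product of the two monodromies.
\end{itemize}

By the sum along two oriented Legendrian knots, we mean the sum along their annular ribbons, identified so that the orientations of the knots agree. This is the attachment of one 1-handle and one 2-handle. If the link in $Y$ has two components, we denote the sum along them by $Y^{\#}$. Observe that the handles in a relation $Y\prec Y'$ miss a neighborhood of the link. The relation therefore persists when link components are summed with one another or with knots in another manifold.

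\begin{lemma}\label{lem:merge}
Suppose that $S$ is obtained from a subsurface $R$ by attaching 1-handles. Let $\#_R$ denote the sum along the copies of $R$ in the pages at the ends of the words.
\begin{enumerate}
\item $M(S;u)\,\#_R\,M(S;v)\prec M(S;uv)$, with one 2-handle for each of these 1-handles.
\item Suppose that $S=R\cup h_1\cup h_2$ for disjoint 1-handles $h_1,h_2$ attached to $R$. If the letters of $u$ lie in $R\cup h_1$ and those of $v$ lie in $R\cup h_2$, then
$$M(R\cup h_1;u)\,\#_R\,M(R\cup h_2;v)=M(S;uv).$$
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:merge}]
The sum along $S$ is $M(S;uv)$, as the markers lie in the complements of the two pages. Attach first those Weinstein handles which come from $R$. This produces the sum along $R$, and the remaining handles give (1).

For (2), note that $M(S;u)$ is obtained from $M(R\cup h_1;u)$ by attaching a Weinstein 1-handle, whose belt sphere is swept out by the cocore of $h_2$. Likewise, $M(S;v)$ contains a belt sphere swept out by the cocore of $h_1$. Both spheres miss $R$ and the markers. The 2-handle in (1) which comes from $h_2$ meets the first sphere once and misses the second, and the reverse holds for $h_1$. So both pairs of handles cancel away from the link.
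\end{proof}

Let $\Stein(S)$ be the set of $\phi$ for which $\xi_{S,\phi}$ is Stein-fillable. Let $\Sinf(S)$ be the subset for which there are Stein-fillings with arbitrarily large Euler characteristic. Both are conjugation invariant. With $R$ a disk, Lemma \ref{lem:merge}.(1) recovers the fact that $\Stein(S)$ is a monoid \cite{bald2,bev}, and shows that
\begin{equation}\label{eqn:ideal}
\Stein(S)\cdot\Sinf(S)\cdot\Stein(S)\subset\Sinf(S).
\end{equation}

The next lemma replaces a sum by a positive word.

\begin{lemma}\label{lem:kill}
Let $p,q\subset S$ be disjoint oriented curves with $p\cup q$ non-isolating. Let $F$ be a product of $\ell$ right-handed twists around homologically non-trivial curves, with $F(q)=p$ as oriented curves. Then
$$M(S;w\,[p][q])^{\#}\prec M(S;wF)$$
for every $w\in\Aut(S)$, by a cobordism of Euler characteristic $\ell$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:kill}]
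Let $A$ be an annular neighborhood of $p$. Attaching $-\chi(S)$ 1-handles to the page and inserting $F$, we find
$$M(A;[p][p])\prec M(S;[p][p]F)=M(S;[p]F[q])=M(S;F[p][q]).$$
Sum both ends of this relation with $Y=M(S;w[p][q])$, along both markers.

In $M(A;\mathrm{id})$, the complement of a standard neighborhood of a page is a standard neighborhood of the opposite page. So summing $Y$ with $M(A;[p][p])$ along one marker returns $Y$ with its link, and summing along both gives $Y^{\#}$. At the other end we get $M(S;w)\,\#_R\,M(S;F)$, where $R$ is a neighborhood of $p\cup q$. Since $p\cup q$ is non-isolating, $S$ is obtained from $R$ by attaching $-\chi(S)$ 1-handles. Now apply Lemma \ref{lem:merge}.(1).
\end{proof}

Let $P$ be a pair of pants, and let $a,b,c$ be curves parallel to its three boundary components. Orient $a$ as the boundary of $P$, and orient $c$ in the opposite way. Gluing the boundary components parallel to $a$ and $c$ turns $P$ into $T$. It turns both $a$ and $c$ into the oriented curve $y$, and the twist $b$ into $\delta$. This gluing is realized by a sum.

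\begin{lemma}\label{lem:glue}
Let $i,j\geq0$ and $k,n\in\zz$. The sum of $M(P;[a]^{i+1}[c]^{j+1}a^kb^n)$ along one copy of $a$ and one copy of $c$ is $M(T;[y]^{i+j}y^k\delta^n)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
We may assume $k=0$, since twists around $a$ and $y$ are contact surgeries on additional markers. Choose collars $[-1,1]\times S^1$ of the two boundary components, with coordinates $(s,\theta)$, in which $a$ and $c$ are the circles $s=0$ oriented by $\theta$. The boundary is at $s=1$ in the first collar and at $s=-1$ in the second. We may take the contact form to be $\alpha=K\,dt+s\,d\theta$ over both collars.

The mapping torus of each collar, together with the adjacent neighborhood of the binding, is a solid torus $D\times S^1$ on which $\alpha$ is $\theta$-invariant. The function $\alpha(\partial_\theta)$ on $D$ vanishes along the single circle $s=0$. The markers are $\theta$-circles over points of this circle, and their standard neighborhoods lie over small disks.

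The gluing map of the sum preserves $\theta$, and the sum may be formed equivariantly. It replaces the two solid tori by $B\times S^1$, where the annulus $B$ is the connected sum of the two disks. The new contact form is $\theta$-invariant. The zero set of $\alpha(\partial_\theta)$ is the connected sum of the two circles, which is a core of $B$.

On the other hand, $T$ is obtained from $P$ by replacing the two collars with a single copy of $([-1,1]\times S^1,s\,d\theta)$. So $M(T;\delta^n)$ is also obtained by replacing the two solid tori with $B\times S^1$. Its contact form there is $\theta$-invariant, has the same germ along the boundary, and again has a core of $B$ as its zero set.

We compare the two as in \cite{lutz}. Write each form as $f\,d\theta+\beta$, with $f$ a function and $\beta$ a 1-form on $B$. After a diffeomorphism of $B$ and multiplication by a positive function, both trivial near $\partial B$, the two functions $f$ agree. For fixed $f$, the contact condition is a linear inequality in $\beta$. Hence the straight line between the two forms consists of contact forms, and Gray's theorem applies. The remaining markers stay Legendrian throughout. They are $\theta$-circles over $f^{-1}(0)$, and so are copies of $y$ on distinct pages.
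\end{proof}

\section{Stein-fillings in genus one}\label{section:one}

Let $h=(xy)^3$. This element is central in $\Aut(T)$, and $h^2=\delta$. Since $h=xy^2xy^2$, we have
\begin{equation}\label{eqn:square}
(xy^2x)^2=\delta y^{-4}.
\end{equation}
The main result of this section is a Stein cobordism which lowers the twist coefficient from $n$ to $2$.

\begin{proposition}\label{prop:cob}
For all $n\geq0$ and $m\in\zz$,
$$M(T;\delta^ny^{-n-m})\prec M(T;\delta^2xy^{-m-5}),$$
by a cobordism of Euler characteristic $9$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:cob}]
By Lemma \ref{lem:glue}, the left-hand side is $Y_0^{\#}$, where
$$Y_0=M(P;[a]\,a^{-n-m}\,[c]\,b^n).$$
We modify $Y_0$ away from its link in two steps, and remove the sum in a third.\\

\noindent\textbf{I.} Attach a 1-handle to $P$ joining the boundary components parallel to $a$ and $b$, and call the result $S_1$. Let $k$ be a curve which runs once over this handle, meets each of $a$ and $b$ once, and misses $c$. Inserting four twists, we have
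$$Y_0\prec Y_1=M(S_1;[a]\,a^{-n-m}\,kab\,[c]\,k\,b^n).$$
The curve $c$ is boundary-parallel in $S_1$, so $[c]$ commutes with every mapping class. The braid relations give
\begin{equation}\label{eqn:swap}
(kabk)\,b=kakbk=a\,(kabk).
\end{equation}
Thus $b^n$ cancels against $a^{-n}$. After a cyclic permutation,
$$Y_1=M(S_1;uv),\qquad u=k\,[a]\,a^{-m}ka,\qquad v=b\,[c].$$
This step has Euler characteristic $3$.\\

\noindent\textbf{II.} Let $R$ be an annular neighborhood of $a$. Up to isotopy, $S_1=R\cup h_1\cup h_2$. Here the handle $h_1$ follows $k$, and $h_2$ follows an arc in $P$, disjoint from $k$, which leaves $R$, goes around $c$, and returns. The surface $R\cup h_1$ is a copy of $T$, in which we set $y=a$ and $x=k$. The surface $R\cup h_2$ is a copy of $P$. By Lemma \ref{lem:merge}.(2), $Y_1$ is the sum of
$$M(T;u\,[y])\quad\text{and}\quad M(P;b\,[c][a])$$
along their last markers.

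In the second manifold, take parallel copies of both markers and sum along these copies. By Lemma \ref{lem:glue},
$$M(P;b\,[c][a])\prec M(T;\delta\,[y][y]).$$
Summing with $M(T;u\,[y])$ again and applying Lemma \ref{lem:merge}.(1), we get
$$Y_1\prec Y_2=M(T;u\,\delta\,[y])=M(T;\delta xy^{-m}\,[y]\,xy\,[y]).$$
Both markers carry the same orientation of $y$. This step has Euler characteristic $1$. So far, we have shown that $Y_0^{\#}\prec Y_2^{\#}$.\\

\noindent\textbf{III.} Put $w=y^{-1}\delta xy^{-m}$, so that $Y_2=M(T;w\,[y]\,xy^2\,[y])$. Stabilize to a page $S_2\supset T$, using a curve $z$ which meets $y$ once and misses $x$. We continue to write $\delta$ for the twist around $\partial T$. Then
$$Y_2=M(S_2;w\,[y]\,xy^2z\,[y])=M(S_2;w\,xy\,[p][q]\,yz),$$
where $p=(xy)^{-1}(y)$ and $q=yz(y)$. As unoriented curves, $p=x$ and $q=z$. These are disjoint, and each component of their complement contains a component of $\partial S_2$.

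Let $F=yxzyx$ and $G=xy\cdot F\cdot yz$. Using $yxy=xyx$, $xz=zx$, and $zyz=yzy$, we compute
$$G=xy^2xz\,(yxy)\,z=xy^2x^2\,(zyz)\,x=(xy^2x^2y)\,z\,(yx).$$
The map $yx$ takes the curve $y$ to the curve $x$, which the twist $z$ fixes. So $G$ has the same effect on the oriented curve $y$ as $xy^2x^2y^2x$. By (\ref{eqn:square}), the latter is $\delta y^{-4}$, which fixes this oriented curve. Hence $G(y)=y$; that is, $F(q)=p$ as oriented curves.

Lemma \ref{lem:kill} now gives $Y_2^{\#}\prec M(S_2;wG)$, with Euler characteristic $5$. In the last expression for $G$, the twist $z$ appears once, and every other letter of $wG$ is supported in $T$. Destabilizing, we obtain the open book $(T,w\,\delta y^{-4})$, whose monodromy is conjugate to $\delta^2xy^{-m-5}$.
\end{proof}

\begin{corollary}\label{cor:seed}
$\delta^2xy^{-m}\in\Sinf(T)$ for every $m\in\zz$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:seed}]
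By (\ref{eqn:square}), $\delta^ny^{-n-m}=(xy^2x)^{2n}y^{3n-m}$. For all large $n$, this is a product of $11n-m$ right-handed twists, and so gives a Stein-filling with Euler characteristic $11n-m-1$. Attaching the cobordism of Proposition \ref{prop:cob}, we obtain a Stein-filling for $\delta^2xy^{-m-5}$ with Euler characteristic $11n-m+8$.
\end{proof}

By Murasugi's classification (see \cite[Corollary 2.3]{bald}), each element of $\Aut(T)$ is conjugate to one of the following, with $j\in\zz$:
\begin{enumerate}
\item[(A)] $h^j\cdot xy^{-a_1}\cdots xy^{-a_n}$, where the $a_i\geq0$ are not all zero;
\item[(B)] $h^j\cdot y^m$, where $m\in\zz$;
\item[(C)] $h^j\cdot x^my^{-1}$, where $m\in\{-1,-2,-3\}$.
\end{enumerate}
The pseudo-Anosov classes are those of type (A). We have $\tau=j/2$ for types (A) and (B). For type (C), $\tau$ is $j/2-1/6$, $j/2-1/4$, or $j/2-1/3$. So $\tau\geq2$ means that $j\geq4$ for types (A) and (B), and that $j\geq5$ for type (C).

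\begin{corollary}\label{cor:one}
If $\phi\in\Aut(T)$ has $\tau(\phi)\geq2$ and is not conjugate to $\delta^2y^{-m}$ with $m\geq0$, then $\phi\in\Sinf(T)$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:one}]
It suffices to obtain a conjugate of $\phi$ from some $\delta^2xy^{-N}$ by inserting right-handed twists. For type (A), take $N=\sum a_i$. For type (B) with $j\geq5$, use that the positive word $h$ contains an $x$. For type (B) with $j=4$ we have $m>0$, and $\phi$ is conjugate to $\delta^2x^m$. For type (C), use that $hx^my^{-1}$ is conjugate to $x^{m+4}y$.
\end{proof}

\section{Pages of higher genus}\label{section:higher}

Throughout this section, $S$ has genus $g\geq2$ and one boundary component. We write $t_\gamma$ for the twist around $\gamma$, and $S-a$ for $S$ cut along an arc $a$.

\subsection{Anchored arcs}
Identify the universal cover of $\partial S$ with $\mathbb{R}$, so that the deck group is $\zz$ and the coordinate increases to the right as one faces into $S$.

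\begin{definition}
An \emph{anchored arc} is a properly embedded arc in $S$, not boundary-parallel, together with a lift to $\mathbb{R}$ of one endpoint, called the \emph{anchor}. We consider anchored arcs up to isotopies which may slide the endpoints, carrying the anchor along.
\end{definition}

Give the interior of $S$ a complete hyperbolic metric with a cusp, and lift the cusp to $\infty$ in the upper half-plane. Anchored arcs are then the vertical geodesics which project to simple geodesics with both ends in the cusp. In particular, they are totally ordered, and for disjoint, non-isotopic arcs this is the order of the anchors. The group $\Aut(S)$ acts preserving the order, $\delta$ adds $1$ to the anchor, and $\tau$ is the translation number of the action \cite{hkm1,ik}. We will prove the following.

\begin{theorem}\label{thm:higher}
If $a<\psi(a)$ for some anchored arc $a$, then $\delta\psi\in\Sinf(S)$.
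\end{theorem}

Let $u$ be a non-separating anchored arc. Denote its anchor by $u_1$, and let $u_2$ be the lift of its other endpoint in $(u_1,u_1+1)$. Let $\rho(u)$ be the same arc anchored at $u_2$. Then $\rho$ commutes with $\Aut(S)$, and $\rho^2(u)=\delta(u)$. The surface $S-u$ has two boundary-parallel curves. We denote by $\inn(u)$ the one which runs along $[u_1,u_2]$, and by $\out(u)$ the other. Note that $\out(\rho(u))=\inn(u)$.

We will use the following standard fact, in which $\Delta_u=t_{\inn(u)}t_{\out(u)}$:
\begin{equation}\label{eqn:stab}
\text{if $f\in\Aut(S-u)$, then $\Delta_u^Nf$ is positive in $\Aut(S)$ for all large $N$.}
\end{equation}
Indeed, $S-u$ has positive genus, so $\Aut(S-u)$ is generated by its boundary twists and by twists around non-separating curves. All of these curves are non-separating in $S$. The element $\Delta_u$ is central in $\Aut(S-u)$, and $\Delta_ut^{-1}$ is positive for each generator $t$, by the chain relation.

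For non-separating anchored arcs, write $u\pos v$ if $v=Q(u)$ for some positive $Q$. This relation is reflexive, transitive, and preserved by $\Aut(S)$.

\begin{lemma}\label{lem:moves}
Let $u$ and $v$ be disjoint, non-separating anchored arcs.
\begin{enumerate}
\item If $u_1<v_1<u_2<v_2<u_1+1$, then $u\pos v$.
\item If $u_1<u_2<v_1<v_2<u_1+1$, and the intervals $(u_1,u_2)$ and $(v_1,v_2)$ lie on the same component of $S-(u\cup v)$, then $u\pos v$.
\end{enumerate}
Moreover, $u\pos\rho(u)$ for every non-separating $u$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:moves}]
In (1), slide the endpoints of $v$ back to those of $u$. Then $v$ leaves to the right of $u$ at both ends. The closed curve $\gamma=u\cup v$, pushed into the interior, meets $u$ once, and $t_\gamma(u)=v$.

In (2), join the two intervals by an arc $e$ disjoint from $u\cup v$, anchored in the first interval. It is non-separating, as its endpoints alternate with those of $u$. By (1), $u\pos e\pos v$. Similarly, an arc $e$ in $S-u$ from $(u_1,u_2)$ to $(u_2,u_1+1)$ satisfies $u\pos e\pos\rho(u)$.
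\end{proof}

\subsection{Moving past an arc}
Let $a$ be any anchored arc. Because $g\geq2$, every component of $S-a$ has positive genus. Let $L(a)$ be the set of anchored arcs $u$ which are disjoint from $a$, do not separate their component of $S-a$, and have both $u_1$ and $u_2$ just to the left of the anchor of $a$. Define $R(a)$ in the same way, on the right. Both sets are non-empty.

\begin{lemma}\label{lem:cross}
$u\pos v$ for all $u\in L(a)$ and $v\in R(a)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cross}]
If $a$ separates, then $u$ and $v$ are disjoint and $S-(u\cup v)$ is connected, so Lemma \ref{lem:moves}.(2) applies. Suppose that $a$ does not separate.

We first find one pair for which the claim holds. Take any $u'\in L(a)$. Join $(u'_1,u'_2)$ to a point just to the right of the anchor of $a$ by an arc $e$ in $S-(a\cup u')$. Let $v'$ start beside that point, follow $e$ backwards, go around $\inn(u')$, and return on the other side of $e$. Then $\inn(v')$ is isotopic to $\inn(u')$, which does not separate $S-a$, so $v'\in R(a)$. The arc $e$ shows that Lemma \ref{lem:moves}.(2) applies, and $u'\pos v'$.

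Let $t_L$ and $t_R$ be the twists around the boundary components of $S-a$ to the left and right of the anchor. The group $\Aut(S-a)$ is transitive on $L(a)$ and on $R(a)$. Also, $t_R$ acts trivially on $L(a)$, and $t_L$ acts trivially on $R(a)$. For $N$ large, we therefore have
$$u\pos t_L^N(u')\pos t_R^{-N}(v')\pos v.$$
The first and last steps follow from (\ref{eqn:stab}), and the middle step is the image of $u'\pos v'$ under $t_L^Nt_R^{-N}$.
\end{proof}

The induction in the next lemma is modeled on the arc surgery argument of \cite{hkm1}.

\begin{lemma}\label{lem:chain}
If $a<b$ are anchored arcs, then there is a $v\in L(b)$ such that $u\pos v$ for all $u\in L(a)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
If the conclusion holds for $(a,c)$ and for $(c,b)$, then it holds for $(a,b)$. We induct on the number of transverse intersections between the underlying geodesics of $a$ and $b$.\\

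\noindent\textbf{I.} Suppose there are none. Only finitely many lifts of endpoints of $a$ and $b$ lie between the two anchors. By transitivity, we may assume that the interval $J$ between the anchors contains none. By Lemma \ref{lem:cross}, it is enough to find $u\in R(a)$ and $v\in L(b)$ with $u\pos v$.

Let $C$ be the component of $S-(a\cup b)$ which contains $J$. If $C$ has positive genus, let $u=v$ be a non-separating arc in $C$ with both endpoints in $J$. This covers the case in which $a$ and $b$ have the same underlying arc. It also covers the case in which their endpoints alternate, as $C$ then has genus $g-1$.

Otherwise, $C$ is planar, and $S-(a\cup b)$ has three boundary circles. One contains $J$ and a side of each arc. The other two, $\partial_a$ and $\partial_b$, contain the remaining sides of $a$ and of $b$. Since $a$ and $b$ are not parallel, $C$ is not a disk, so it contains $\partial_a$ or $\partial_b$.

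Suppose that $C$ contains $\partial_a$. Then $a$ is non-separating. Let $v\subset C$ be an arc with endpoints in $J$ which, together with $[v_1,v_2]$, cuts off an annulus around $\partial_a$. One can pass from this annulus to the other side of $v$ by crossing $a$, so $v\in L(b)$. The other component of $S-(a\cup v)$ has genus $g-1$, and it contains the part of $J$ to the left of $v_1$. Choose a non-separating arc $u$ in that component with both endpoints in that part of $J$. Then $u\in R(a)$, and $S-(u\cup v)$ is connected. By Lemma \ref{lem:moves}.(2), $u\pos v$. If $C$ contains $\partial_b$ instead, we first choose $u$ around $\partial_b$, and then choose $v$ to its right in the same way.\\

\noindent\textbf{II.} Suppose that $a$ and $b$ intersect. Follow the vertical geodesic $b$ down from $\infty$ until it first meets a lift of the underlying arc of $a$. This lift is a semicircle which does not cross the vertical geodesic $a$. Follow it to its endpoint on the side of $a$. The resulting path projects to an embedded arc and ends at a finite point, so it defines an anchored arc $c$ with $a\leq c<b$.

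Pushed off to the side on which it turns, $c$ is disjoint from $a$ and meets $b$ fewer times than $a$ does. In particular $c\neq a$, as geodesics intersect minimally. The induction hypothesis applies to $(a,c)$ and to $(c,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Apply Lemma \ref{lem:chain} to $a<\psi(a)$, and let $u=\psi^{-1}(v)\in L(a)$. Then
\begin{equation}\label{eqn:all}
e\pos\psi(u)\quad\text{for all }e\in L(a).
\end{equation}

For any $e\in L(a)$, the curve $\inn(e)$ does not separate its component of $S-a$. So it is the curve $y$ in some copy of $T$ in the interior of $S-a$. Let $B_e=t_{\partial T}^2\,x$ for this copy. Then $B_e$ preserves $L(a)$. Since $S$ is obtained from $T$ by attaching 1-handles, Corollary \ref{cor:seed} shows that
$$B_e\,t_{\inn(e)}^{-N}\in\Sinf(S)\quad\text{for all }N.$$

Let $u'=B_u(u)$ and $u''=B_{u'}(u')$; both lie in $L(a)$. By Lemma \ref{lem:moves}, there is a positive $Q_1$ with $Q_1(u')=\rho(u')$. By the same lemma and (\ref{eqn:all}),
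$$\rho(u'')\pos\rho^2(u'')=\delta(u'')\pos\delta\psi(u),$$
so there is a positive $Q_2$ taking $\rho(u'')$ to $\delta\psi(u)$. Put $f=Q_2B_{u'}Q_1B_u$. Then $f(u)=\delta\psi(u)$. Thus $f^{-1}\delta\psi$ fixes the anchored arc $u$, and so lies in $\Aut(S-u)$. By (\ref{eqn:stab}), it equals $\Delta_u^{-N}Q_3$ for some $N$ and some positive $Q_3$.

Finally, $Q_1B_u$ takes $u$ to $\rho(u')$, and therefore takes $\out(u)$ to $\inn(u')$. Hence,
$$\delta\psi=f\Delta_u^{-N}Q_3=Q_2\,\bigl(B_{u'}t_{\inn(u')}^{-N}\bigr)\,Q_1\,\bigl(B_ut_{\inn(u)}^{-N}\bigr)\,Q_3,$$
which is in $\Sinf(S)$ by (\ref{eqn:ideal}).
\end{proof}

\section{Obstructions to Stein-fillings}\label{section:obs}

Stipsicz proves that $2\chi+3\sigma$ is bounded below on the Stein-fillings of a fixed contact manifold $Y$ \cite{stip}. For such a filling, both $b_1$ and the nullity of the intersection form are at most $b_1(Y)$. Consequently, an upper bound on $b_2^+$ gives upper bounds on $b_2^-$ and $\chi$. We will obtain bounds on $b_2^+$ from concave caps, in the manner of \cite{stip,lmy}, and from Floer homology.

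\subsection{Monodromies at the threshold}

\begin{proposition}\label{prop:sharp}
Let $S$ have genus $g\geq2$ and one boundary component. Let $\gamma$ and $\gamma'$ be non-separating curves which cobound a pair of pants with $\partial S$. Then $\delta(t_\gamma t_{\gamma'})^{-N}\notin\Stein(S)$ for all large $N$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $W$ be a Stein-filling, with $N\geq2$. Attach Weinstein handles along $N$ parallel copies of each of $\gamma$ and $\gamma'$. This gives a Stein-filling $W'$ of $\xi_{S,\delta}$. It contains a chain of $N-1$ spheres of square $-2$, so $b_2^-(W')\geq N-1$.

Now, $\xi_{S,\delta}$ is the Boothby--Wang structure on the circle bundle with Euler number $-1$ over a closed surface $\Sigma$ of genus $g$, and the binding is a fiber. Cap off $W'$ with the disk bundle of Euler number $1$ over $\Sigma$ to get a closed symplectic manifold $X$. A page, together with the disk fiber bounded by the binding, is a surface of square $1$.

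The pair of pants, this disk fiber, and the cores of the first handles along $\gamma$ and $\gamma'$ form a smooth sphere $E$, of square $1-1-1=-1$. The cores of the first two handles along $\gamma$, and the annulus between them, form a sphere $A$ of square $-2$ which meets $E$ once. In the same way, $\gamma'$ gives a sphere $A'$, disjoint from $A$. When $E$ is smoothly blown down, $A$ and $A'$ become $(-1)$-spheres which meet once. Resolving their intersection, we find that the class $2E+A+A'$, suitably oriented, is represented in $X$ by an embedded sphere of square $0$. This class is not torsion, since it meets $\Sigma$ twice algebraically.

If $b_2^+(X)>1$, such a sphere forces the Seiberg--Witten invariants to vanish \cite{fs}, contrary to Taubes' theorem \cite{taubes}. So $b_2^+(X)=1$ and $b_2^+(W')=0$. By Stipsicz's inequality for $\xi_{S,\delta}$, $N$ is bounded in terms of $g$.
\end{proof}

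\begin{proposition}\label{prop:k3}
$\delta^2\notin\Sinf(T)$, and $\delta^2y^{-m}\in\Stein(T)$ if and only if $m\leq19$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:k3}]
There is an elliptic K3 surface with a section whose singular fibers are one $I_{19}$ and five $I_1$ \cite{mp}. The section has square $-2$, so $\delta^2y^{-19}$ is positive. This settles the case $m\leq19$.

Let $W$ be a Stein-filling for $\delta^2y^{-m}$, with $m\geq0$. Attach $m$ Weinstein handles along copies of $y$ to obtain a Stein-filling $W'$ of $\xi_{T,\delta^2}$. As $\delta^2=(xy)^{12}$, this is the canonical contact structure on $\Sigma(2,3,12)$. The corresponding Milnor fiber is the complement of a smooth fiber $F$ and a section $D$ in an elliptic K3 surface, and a neighborhood $V$ of $F\cup D$ is a concave cap. Let $(X,\omega)$ be the closed symplectic manifold $W'\cup V$, with canonical class $K$.

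Since $\omega$ is exact on $W'$, its class is dual to $sD+s'F$ for some real numbers $s$ and $s'$, where $s=\omega(F)>0$. By adjunction, $K\cdot F=K\cdot D=0$. Hence $K\cdot[\omega]=0$.

Suppose that $b_2^+(X)>1$. Then $K=0$ by \cite{taubes}, and $b_2^+(X)\leq3$ by the theorem of Bauer and Li \cite{bauer,li}. From $0=K^2=4-4b_1+5b_2^+-b_2^-$ we get $b_2^-(X)\leq19$. In particular, $b_2^+(W')\leq3$ whether or not $b_2^+(X)>1$. Taking $m=0$, we conclude that $\delta^2\notin\Sinf(T)$.

Suppose that $b_2^+(X)=1$ and $m\geq1$. Then $b_1(X)$ is even. Also, $H_1(X)$ is a quotient of $H_1(F)/\langle y\rangle$, since $H_1(\partial W')$ surjects onto $H_1(W')$. So $b_1(X)=0$. The class $Z=K+F$ satisfies $Z^2-K\cdot Z=0$, and $K-Z=-F$ has negative area. By the wall-crossing formula \cite{liliu} and \cite{taubes}, $Z$ is represented by a $J$-holomorphic curve, where we choose $J$ to make $F$ and $D$ holomorphic.

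Since $Z\cdot F=0$, each component $C$ of this curve has $C\cdot F=0$, by positivity of intersections. Its area is then $s(C\cdot D)$, so $C\cdot D\geq1$. But $Z\cdot D=1$, so there is just one component, with multiplicity one. The adjunction inequality gives $-2\leq Z^2+K\cdot Z=2K^2$. Hence $b_2^-(X)=9-K^2\leq10$.

Thus $b_2^-(X)\leq19$ whenever $m\geq1$. On the other hand, $D$ and the chain of $m-1$ spheres of square $-2$ in $W'$ span a negative-definite lattice of rank $m$. So $m\leq19$.
\end{proof}

\begin{remark}
Since $hx^{-1}$ is positive, it follows that $h^3xy^{-m}\notin\Stein(T)$ for $m\geq20$. These classes are pseudo-Anosov with $\tau=3/2$, the largest value below $2$ for type (A). So in genus one the pseudo-Anosov statement in Theorem \ref{thm:main} is also optimal.
\end{remark}

\subsection{Floer homology and the main theorems}

We use the following results of Lin \cite[Theorem 1 and Corollary 1]{lin}, translated into Heegaard Floer homology as in his Remark 1. Coefficients are in $\mathbb{F}=\zz/2$, and $\tp_d$ denotes a tower whose lowest grading is $d$.

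\begin{theorem}[Lin]\label{thm:lin}
Let $\xi$ be a contact structure on a rational homology sphere $Y$ whose $\mathrm{Spin}^c$ structure $\mathfrak{s}$ is self-conjugate. Let $W$ be a Stein-filling of $\xi$ which is not negative-definite.
\begin{enumerate}
\item If $HF^+(Y,\mathfrak{s})\cong\tp_d\oplus\mathbb{F}_d$, then $b_2^+(W)=1$ and $b_2^-(W)=4d+9$.
\item If $HF^+(Y,\mathfrak{s})\cong\tp_d\oplus\mathbb{F}_{d-1}$, then $b_2^+(W)=2$ and $b_2^-(W)=4d+10$.
\end{enumerate}
In either case, the Stein-fillings of $\xi$, definite or not, have bounded Euler characteristic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:hf}]
Put $\phi$ in one of the forms (A), (B), or (C). Tightness and $b_1=0$ imply that $j\geq1$, and that $j$ is odd for type (B) \cite[Theorem 4.2]{bald}. By \cite[Proposition 6.1 and Theorem 6.2]{bald}, the reduced Floer homology is supported in the self-conjugate structure $\so$. Its rank is $\lfloor j/2\rfloor$ for types (A) and (B), and $\lfloor(j-1)/2\rfloor$ for type (C). So $r\geq2$ if and only if $\tau(\phi)\geq2$. The classes $\delta^2y^{-m}$ have $b_1>0$, so (2) follows from Corollary \ref{cor:one}.

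Let $r=1$. The same computation shows that we are in case (1) of Theorem \ref{thm:lin} when $\phi$ has type (A) with $j=2$, which is the case $\tau(\phi)=1$. Otherwise we are in case (2). A Stein-filling of a rational homology sphere has $\chi=1+b_2^++b_2^-$. So it only remains to rule out negative-definite fillings when $\tau(\phi)=1$.

In this case, $\phi$ acts on $H_1(T)$ with trace $\kappa>2$. The graded Euler characteristic of the knot Floer homology of the binding in $-\ms$ is therefore $-t+\kappa-t^{-1}$; the sign is fixed because its value at $t=1$ is $|H_1(\ms)|$. So the generator in Alexander grading $-1$ has odd $\zz/2$-grading. This generator represents the contact invariant \cite{osz1}, which is non-zero. Hence the $\mathbb{Q}$-grading of the contact invariant differs from $d(-\ms,\so)=-d$ by an odd integer.

If $W$ were a negative-definite Stein-filling, this grading would be $-(c_1(W)^2+b_2(W))/4$ \cite{osz1}. But $W$, with a ball removed, would induce an isomorphism on $HF^\infty$ \cite{osz2}, so that $(c_1(W)^2+b_2(W))/4\equiv d\pmod 2$. This is a contradiction.
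\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Part (1), and the ``if'' direction of part (2), follow from Corollary \ref{cor:one} and Proposition \ref{prop:k3}. For the converse, by (\ref{eqn:ideal}), it is enough to find a positive $Q$ with $Q\phi\notin\Sinf(T)$. If $\phi=\delta^2y^{-m}$ with $m\geq0$, take $Q=y^m$. If $\tau(\phi)<2$, then either $j\leq3$, and we take $Q=h^{3-j}$, or $\phi$ has type (C) with $j=4$, and we take $Q=1$. In both cases $Q\phi$ is tight with $b_1=0$ and $r=1$, so Theorem \ref{thm:hf}.(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $g=1$, this follows from Theorem \ref{thm:one}. Let $g\geq2$, and put $\psi=\delta^{-1}\phi$. If $\tau(\psi)>0$, then $a<\psi(a)$ for every anchored arc $a$. If $\psi$ is pseudo-Anosov and $\tau(\psi)=0$, then $\psi^{-1}$ is not right-veering \cite{hkm1} and fixes no arc, so $a<\psi(a)$ for some $a$. In either case, Theorem \ref{thm:higher} gives (1). Proposition \ref{prop:sharp} gives (2), because $t_\gamma t_{\gamma'}$ fixes an arc, and so $\tau(\delta(t_\gamma t_{\gamma'})^{-N})=1$.
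\end{proof}

\begin{remark}\label{rmk:bw}
Theorem 1 of the arXiv version of \cite{bw2} asserts that $\delta x^5y^{-m}\in\Stein(T)$ for all $m\geq15$. These classes have $r=1$, $\tau=1$, and $4d=5-m$ by \cite[Theorem 6.2]{bald}. So Theorem \ref{thm:hf}.(1) says that none of them is Stein-fillable. For $m\geq20$ there is a second argument, which uses no Floer homology. The class $hy^{-4}=(y^{-1}xy)(yxy^{-1})$ is positive, and hence so is $\delta x^{-5}$. A Stein-filling for $\delta x^5y^{-m}$ would therefore give one for $\delta^2y^{-m}$, contrary to Proposition \ref{prop:k3}.

The proof in \cite{bw2} identifies the manifolds with surgeries on the Whitehead link. That link is chiral, and we suspect that the discrepancy is one of mirror images, but we have not verified this. Nothing in the present paper depends on \cite{bw2}.
\end{remark}

\end{document}
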